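\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{V_{n,k,P}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Concentration of the centered empirical relative entropy\\ at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the relative entropy between the empirical distribution of $n$
samples from an alphabet of size $k$ and the distribution that generated them.
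We prove that on the positive reals its centered moment generating function is
at most that of a gamma distribution with shape $k-1$ and rate $n$, with no
restriction on $n$, $k$, or the distribution. This confirms a conjecture of
Agrawal \cite{Agr20b} and improves the shape $2k$ and rate $n/2$ obtained in
\cite{Agr22}. The rate $n$ is optimal. We also show that the lower tail is
sub-Gaussian with variance factor $(k-1)/n^2$. The proof removes the least
likely symbol by the chain rule, and compares the resulting function of one
binomial variable with one exponential variable.
\end{abstract}

\section{Introduction}

The likelihood-ratio test of whether $n$ samples came from a distribution $P$
on $k$ symbols rejects when their empirical distribution is far from $P$ in
relative entropy. Calibrating the test at a given sample size requires tail
bounds for the following random variable.

\begin{definition}
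Let $(X_1,\dots,X_k)$ be multinomial with $n$ samples and probabilities
$P=(p_1,\dots,p_k)$. The \emph{empirical relative entropy}
is\footnote{Logarithms are natural, and $0\log0=0$.}
\[
  \V=\sum_{i=1}^k\frac{X_i}{n}\log\frac{X_i}{np_i}\,.
\]
\end{definition}

If $P$ is fixed and has full support, then by Wilks' theorem \cite{Wil38} the
law of $n\V$ tends to the gamma distribution with shape $(k-1)/2$ and rate $1$.
For finite $n$, the classical tail bound comes from the method of types
\cite{Csi98} and was sharpened by Mardia, Jiao, T\'anczos, Nowak, and Weissman
\cite{MJTNW20}. Agrawal \cite{Agr20a} showed that
$\E e^{t\V}\le(1-t/n)^{-(k-1)}$ for $0\le t<n$, a bound later refined by Guo and
Richardson \cite{GR21}.

These results measure deviations from $0$. However, the mean of $\V$ can be of
order $k/n$ while its standard deviation is $O(\sqrt k/n)$. This led Mardia et
al.\ \cite[Conjecture 2]{MJTNW20} to ask for absolute constants $c_1,c_2>0$ such
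that
\begin{equation}\label{eq:mardia}
  \Pr\bigl[|\V-\E\V|\ge\varepsilon\bigr]\le
  c_1\exp\Bigl(-c_2\min\Bigl\{\frac{n^2\varepsilon^2}{k-1},\,n\varepsilon\Bigr\}\Bigr).
\end{equation}
Agrawal proposed a precise form for the upper tail, namely that the gamma bound
of \cite{Agr20a} survives centering. To state it, let $\psi(t)=-t-\log(1-t)$ be
the centered cumulant generating function of a standard exponential variable.

\begin{conjecture}[{\cite[Conjecture 4.4.5]{Agr20b}}]\label{conj}
For all $n$, $k$, $P$, and $0\le t<n$,
\[\log\E e^{t(\V-\E\V)}\le(k-1)\,\psi(t/n).\]
\end{conjecture}

Bhatt and Pensia \cite{BP21} obtained a centered bound with unspecified
constants and an extra factor $\log^4(k/\min_ip_i)$. Agrawal then removed this
factor, in what is to our knowledge the best result to date.

\begin{theorem}[\cite{Agr22}]\label{thm:old}
For all $n$, $k$, $P$, and $t<n/2$,
\[
  \log\E e^{t(\V-\E\V)}\le
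  \min\Bigl\{\frac{4kt^2/n^2}{1-2t/n},\ 2k\,\psi(2t/n)\Bigr\}.
\]
\end{theorem}

This gives \eqref{eq:mardia} with $c_1=2$ and $c_2=1/48$. It exceeds the bound of
Conjecture~\ref{conj} by a factor of more than $8$ near $t=0$, and it says
nothing for $t\ge n/2$. Here we prove the conjecture in full.

\begin{theorem}[Main result]\label{thm:main}
For all $n$, $k$, and $P$,
\[
  \log\E e^{t(\V-\E\V)}\le
  \begin{cases}
    (k-1)\log\dfrac{e^{-t/n}}{1-t/n}&\text{if }0\le t<n,\\[2ex]
    (k-1)\,\dfrac{t^2}{2n^2}&\text{if }t\le0.
  \end{cases}
\]
\end{theorem}

\begin{remark}
The rate cannot be raised to $Cn$ with $C>1$ for any shape independent of $n$,
since $\E e^{n\V}\to\infty$ by Wilks' theorem and Fatou's lemma. The shape cannot
be lowered to $0.72(k-1)$, since $\Var(n\V)=0.727\ldots$ for $n=4$ and
$P=(\frac12,\frac12)$. We do not determine the best constant between these two
values.
\end{remark}

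\begin{remark}
For $t\le0$ there is also the trivial bound $|t|\,\E\V\le|t|(k-1)/n$
\cite{Pan03}. The smaller of this and Theorem~\ref{thm:main} is below
Theorem~\ref{thm:old} for every $t<0$. We leave open whether the gamma bound
itself extends to negative $t$, which is not part of Conjecture~\ref{conj}. It
does so in the analogous inequality for the information content of a
log-concave density \cite{FMW16}.
\end{remark}

\begin{corollary}\label{cor:tail}
For $k\ge2$ and $\varepsilon\ge0$,
\begin{align*}
  \Pr[\V\ge\E\V+\varepsilon]&\le\Bigl(1+\frac{n\varepsilon}{k-1}\Bigr)^{k-1}e^{-n\varepsilon},\\
  \Pr[\V\le\E\V-\varepsilon]&\le\exp\Bigl(-\frac{n^2\varepsilon^2}{2(k-1)}\Bigr).
\end{align*}
Hence \eqref{eq:mardia} holds with $c_1=2$ and $c_2=1-\log2>0.3$.
\end{corollary}

We also improve the variance bound $8k/n^2$ and the moment bounds of
\cite{Agr22}.

\begin{corollary}\label{cor:mom}
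We have $\Var(\V)\le0.85(k-1)/n^2$, and for all integers $j\ge1$,
\[\E(\V-\E\V)^{2j}\le\frac{8^j(k-1)^jj!+16^j(2j)!}{n^{2j}}\,.\]
\end{corollary}

The proof is an induction on $k$ using the chain rule, as in
\cite{MJTNW20,Agr20a}. Following \cite{BP21}, we remove the least likely symbol.
This leaves a binomial relative entropy plus a perturbation, the conditional
mean of the remaining terms. Following \cite{Agr22}, we treat the two sides of
the binomial separately. Those two works separate the pieces by H\"older's
inequality or Cauchy--Schwarz, which costs a constant factor in the rate. We
instead keep the pieces together in the second moment, and bound the higher
moments by spreading each atom of the binomial over an interval. This covers
$t\le3n/4$. For larger $t$ we run a second induction, in which the mean is
replaced by a concave lower bound. The conjectured constant leaves little room,
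so the estimates are numerical in places; each can be checked with a calculator.

\section{Proof}

\subsection{Reduction to a perturbed binomial}

Let $W_{n,P}=n\V$, with $W_{0,P}=0$, and let $m_P(n)=\E W_{n,P}$. Deleting
symbols of probability zero only lowers $k$, so we assume
$0<p_1\le\dots\le p_k$. Until Section~\ref{sec:final}, fix $k\ge2$ and $n\ge1$,
and write
\[
  X=X_1,\quad p=p_1,\quad q=1-p,\quad\lambda=np,\quad q_i=p_i/q,\quad P'=(q_2,\dots,q_k).
\]
Thus $p\le1/k$ and $q_i\ge p/q$. Define
\[
  v(x)=x\log\frac x\lambda+(n-x)\log\frac{n-x}{n-\lambda},\qquad
  g(x)=m_{P'}(n-x),\qquad F=v+g.
\]
The chain rule for relative entropy says the following.

\begin{lemma}\label{lem:chain}
Conditionally on $X=x$, the variable $W_{n,P}$ is distributed as
$v(x)+W_{n-x,P'}$. In particular, $\E[W_{n,P}\mid X]=F(X)$.
\end{lemma}

The next two propositions are the steps of our two inductions.

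\begin{proposition}\label{prop:small}
The variable $Y=F(X)-\E F(X)$ satisfies $\log\E e^{tY}\le\psi(t)$ for
$0\le t\le3/4$, and $\log\E e^{tY}\le t^2/2$ for $t\le0$.
\end{proposition}

\begin{proposition}\label{prop:large}
Let $3/4\le t<1$ and $0\le\rho\le1/2$, with $\rho=0$ if $\lambda\ge1$. Then
\[\log\E e^{t(v(X)-\rho(X-\lambda))}\le\psi(t)+\tfrac t2\min\{1,\lambda\}.\]
\end{proposition}

We collect some notation for their proofs. Let $\nabla\phi(x)=\phi(x+1)-\phi(x)$.
Let $B_{N,u}$ be binomial with parameters $N$ and $u$, and write
$\beta_j=\Pr[B_{N,u}=j]$ when these are clear. We use without comment that
\[
  \partial_u\E\phi(B_{N,u})=N\,\E\nabla\phi(B_{N-1,u}),\qquad
  Nu\,\E\phi(B_{N-1,u}+1)=\E[B_{N,u}\phi(B_{N,u})].
\]
For $a,b>0$ and $N\ge2$, differentiating in $u$ gives
\begin{equation}\label{eq:max}
  \max_u\,(a\beta_1-b\beta_0)=a\Bigl(1+\frac{a+b}{a(N-1)}\Bigr)^{-(N-1)},
\end{equation}
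which decreases in $N$. We have $\Pr[X=x]=w_xe^{-v(x)}$, where
$w_x=\max_u\Pr[B_{n,u}=x]$. Here $w_0=1$, and by Stirling's formula
\cite[Ch.~10, Lemma 7]{MS77},
\begin{equation}\label{eq:stirling}
  w_x^2\le\frac1{2\pi}\Bigl(\frac1x+\frac1{n-x}\Bigr)\qquad(0<x<n).
\end{equation}
Finally, let $f(x)=x\log x$, let $c(0)=\zeta(0)=0$, and for real $x\ge1$ let
\[
  c(x)=x\nabla^2f(x-1)=\sum_{i\ge1}\frac{x^{2-2i}}{i(2i-1)},\qquad
  \zeta(x)=x+f(x)-x\nabla f(x-1)=\sum_{i\ge1}\frac{x^{1-i}}{i(i+1)}.
\]
On $[1,\infty)$ these decrease to $1$ and $1/2$ respectively. Their first values
are $c(1)=1.38629\ldots$, $c(2)=1.04649\ldots$, $c(3)=1.01939\ldots$,
$\zeta(1)=1$, and $\zeta(2)=0.61370\ldots$.

\subsection{Bounding the perturbation}

For $0<u\le1$ put
\[
  h(N,u)=\E f(B_{N,u})-f(Nu),\qquad I_N(u)=\int_u^1(1-z)^N\frac{\dd z}z\,.
\]
Then $m_P(n)=\sum_ih(n,p_i)$ and $\mu:=\E v(X)=h(n,p)+h(n,q)$.

\begin{lemma}\label{lem:mean}
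We have $h(n,u)\ge\frac{1-u}2\min\{1,nu\}$ and $h(n,u)\ge nu\,I_{n-1}(u)$.
Moreover $\mu\le0.73$, and $\mu\le0.426+0.54\lambda$ if $n\ge2$.
\end{lemma}

\begin{proof}
Let $Z(u)=\E\zeta(B_{n,u})$. Since $u\,\partial_uh-h=-Z$ and $h(n,1)=0$,
\[h(n,u)=u\int_u^1Z(z)\frac{\dd z}{z^2}\,.\]
The second lower bound follows from $Z\ge\beta_1$. If $nu\ge1$, then
$Z\ge\frac12(1+\beta_1-\beta_0)\ge\frac12$. Also
$Z(u)/(nu)=\E[\zeta(B_{n-1,u}+1)/(B_{n-1,u}+1)]$ is non-increasing in $u$. Hence
$Z(u)\ge\frac12\min\{1,nu\}$ for all $u$, which gives the first lower bound.

If $n=1$ then $\mu\le\log2$. If $n\ge2$, then by \eqref{eq:max},
$Z\le\zeta(2)+(1-\zeta(2))\beta_1-\zeta(2)\beta_0\le0.73$. So $h(n,q)\le0.73p$,
and since also $Z(u)\le nu$,
\[\mu\le\lambda\int_\lambda^\infty\min\{0.73,z\}\frac{\dd z}{z^2}\le0.73 .\]
For $\lambda\le0.73$ the middle term is
$\lambda+\lambda\log(0.73/\lambda)\le0.73e^{-0.54}+0.54\lambda$. For larger
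$\lambda$ the last claim follows from $\mu\le0.73$.
\end{proof}

Next we study the increments $\delta_N(u)=(h(N+1,u)-h(N,u))/u$. With
$\gamma_x=(c(x)-1)/x>0$,
\begin{equation}\label{eq:delta}
\begin{split}
  \delta_N(u)&=\E\nabla f(B_{N,u})-\nabla f(N)-\log u
  =\int_u^1\bigl(1-\E c(B_{N,z})\bigr)\frac{\dd z}z\\
  &=I_N(u)-\sum_{x=1}^N\gamma_x\Pr[B_{N,u}<x].
\end{split}
\end{equation}
Indeed, all three expressions vanish at $u=1$ and have the same derivative.

\begin{lemma}\label{lem:incr}
Let $\Lambda=(N+1)u$.
\begin{enumerate}
\item[(a)] If $N\ge1$, then $\delta_N(u)\le e^{-\Lambda}(1/\Lambda-0.386)_+$.
\item[(b)] If $N\ne1$, then $-\delta_N(u)\le0.051\min\{1,2.7/\Lambda\}$.
\item[(c)] We have $-\delta_1(u)\le0.06$ and $\sum_iq_i\delta_1(q_i)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:delta}, since $I_N(u)\le(1-u)^{N+1}/\Lambda$ and
$\gamma_1>0.386$.

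For (b), as $\delta_0(u)\ge0$ and $\delta_N(1)=0$, assume $N\ge2$ and $u<1$. Let
$\Gamma(b)=\sum_{x>b}\gamma_x$. Since
$\sum_{x\le b}\gamma_x=\nabla f(b)-\sum_{x\le b}1/x$, the number $1-\Gamma(0)$ is
Euler's constant. This gives $\Gamma(0)<0.423$, $\Gamma(1)<0.0365$, and
$\Gamma(2)<0.0133$. For $x\ge3$ we have $\gamma_x\le0.175/x^3$, so
$\Gamma(b)\le0.0875/b^2$ for $b\ge2$. Thus $\Gamma(b)\le0.073/(b+1)$ for all
$b\ge1$, and
\[-\delta_N(u)\le\E\Gamma(B_{N,u})\le0.073/\Lambda+0.35\beta_0 .\]
If $\Lambda\ge2.7$, then $\beta_0\le e^{-2Nu/(2-u)}\le e^{-\Lambda}$. So
$-\delta_N(u)\le0.137/\Lambda$, as required.

It remains to show that $-\delta_N(u)\le0.051$. Let $\xi=Nu/(1-u)$, so that
$\beta_0=(1+\xi/N)^{-N}$ and $\beta_1=\xi\beta_0$. By Jensen's inequality,
\[
  \frac{I_N(u)}{\beta_0}=(1-u)\int_0^1\frac{(1-y)^N\dd y}{u+(1-u)y}\ge\frac1{d_N},
  \qquad d_N=\frac{N+1}N\xi+\frac{N+1}{N+2}.
\]
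Since $\gamma_1+\gamma_2<0.41$ and $\gamma_2<0.0233$,
\[-\delta_N(u)\le0.0133\cdot\ind{N\ge3}+\beta_0\,(0.41+0.0233\xi-1/d_N).\]
We may assume that the last factor is positive, which forces $\xi\ge0.6$. For
$N\ge3$ we then have $d_N\le d_3$ and $\beta_0\le(1+\xi/3)^{-3}$. So it suffices
that both
\[
  0.051\Bigl(1+\frac\xi2\Bigr)^2+\frac4{6\xi+3}\qquad\text{and}\qquad
  0.0377\Bigl(1+\frac\xi3\Bigr)^3+\frac{15}{20\xi+12}
\]
exceed $0.41+0.0233\xi$. In each case the difference has second derivative at
least $0.025$ on $[0,\infty)$, and at $\xi=2.3$ it has value at least $0.002$ and
derivative in $[0,0.006]$. Hence it is positive.

For (c), the function $\delta_1(u)=-\log u-(1-u)\log4$ has minimum
$-0.0596\ldots$. The second claim is an entropy inequality from \cite{HT01}, and
we include the argument. On $(0,\frac12]$ the function $\delta_1$ is non-negative
and decreasing, so we may assume $u=\max_iq_i\in(\frac12,1)$. With $y=2u-1$, the
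sum is then at least
$u\delta_1(u)+(1-u)\delta_1(1-u)=\frac{y^2}2(c(1)-c(1/y))\ge0$.
\end{proof}

Extend $g$ to $[0,n]$ by linear interpolation. For non-integer $z$,
\begin{equation}\label{eq:gprime}
  g'(z)=-\sum_iq_i\delta_N(q_i),\quad\text{where }N=n-1-\lfloor z\rfloor
  \text{ and }(N+1)q_i\ge\lambda\,\frac{n-\lfloor z\rfloor}{n-\lambda}.
\end{equation}
The function $G(x)=f(n-x)+g(x)$ agrees on the integers with
$\sum_i\E f(B_{n-x,q_i})$ up to an affine function. So for integers $0<x<n$ and
$N=n-x$,
\begin{equation}\label{eq:curv}
  \nabla^2G(x-1)=\sum_iq_i^2\,\E\nabla^2f(B_{N-1,q_i})=\frac{\bar c(N)}N,
  \qquad\bar c(N):=\sum_iq_i\,\E c(B_{N,q_i}).
\end{equation}

\begin{lemma}\label{lem:pert}
The perturbation $g$ has the following properties.
\begin{enumerate}
\item[(a)] $\E F(X)-g(\lambda)$ is at least $h(n,p)$, and it is at least
$\frac12-0.086/\lambda$ if $\lambda\ge1$.
\item[(b)] $\int_0^\lambda(g')_+\le0.14$, and
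$\int_\lambda^x(g')_+\le0.051\,v(x)+0.0367\min\{\lambda,2.7\}$ for $x\ge\lambda$.
\item[(c)] On $(0,\lceil\lambda\rceil)$ we have
$-g'\le e^{-\lambda}(1/\lambda-0.386)_+$ if $\lambda\ge1$, and
$-g'\le h(n,p)/\lambda$ if $\lambda\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a=q/p-1\ge0$ and $y_i=(N-1)q_i+1$, so that $y_i\le y_i/q_i\le N+a$. The
function $\nabla^2f(y-1)=c(y)/y$ is convex, so \eqref{eq:curv} is at least
$\sum_iq_i^2c(y_i)/y_i\ge c(N+a)/(N+a)$. Thus $H(x)=G(x)-f(n-x+a)$ is convex on
the integers. Its linear interpolant is at least $H$, because $f(y)-f(y+a)$ is
convex. Hence $\E H(X)\ge H(\lambda)$, that is,
\[\E F(X)-g(\lambda)\ge h(n,p)+\E f(n-X+a)-f(n-\lambda+a).\]
The third and fourth derivatives of $x\mapsto f(n-x+a)$ are positive, and
$\E(X-\lambda)^3=npq(q-p)\ge0$. By Taylor's theorem, the last two terms add up to
at least
\[\frac{npq}{2(nq+a)}\ge\frac p2-\frac{p(q-p)}{2q\lambda}\ge\frac p2-\frac{3-2\sqrt2}{2\lambda}.\]
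Finally, $h(n,p)\ge q/2$ for $\lambda\ge1$ by Lemma~\ref{lem:mean}.

(b) Put $r=(n-\lambda)/(n-z)$. By \eqref{eq:gprime} and Lemma~\ref{lem:incr}(b,c),
$g'(z)\le0.051\min\{1,2.7r/\lambda\}$. This gives the first claim, since $r\le1$
for $z\le\lambda$. For $z>\lambda$ the minimum is at most $\tau+\log r$, where
$\tau=\min\{1,2.7/\lambda\}$. As $v'(z)=\log(z/\lambda)+\log r$,
\[
  \frac1{0.051}\int_\lambda^x(g')_+-v(x)\le\int_\lambda^\infty\Bigl(\tau-\log\frac z\lambda\Bigr)_+\dd z
  =\lambda(e^\tau-1-\tau)\le(e-2)\lambda\tau .
\]

(c) On this range $\lfloor z\rfloor<\lambda$, so $(N+1)q_i\ge\lambda$ in
\eqref{eq:gprime}. If $\lambda\ge1$, then $N\ge1$ and Lemma~\ref{lem:incr}(a)
applies. If $\lambda\le1$, then $N=n-1$, and
$\delta_N(q_i)\le I_{n-1}(p)\le h(n,p)/\lambda$ by \eqref{eq:delta} and
Lemma~\ref{lem:mean}.
\end{proof}

\subsection{Bounding the variance}

We bound the variance by first and second differences, in the manner of the
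Gaussian inequalities of Houdr\'e and Kagan \cite{HK95}.

\begin{lemma}\label{lem:var}
$\Var F(X)\le0.85$.
\end{lemma}

\begin{proof}
Write $X$ as a sum of $n$ independent bits. Parseval's identity in the
$p$-biased Fourier basis \cite[\S8.4]{ODo14}, applied to $F$ and to $\nabla^2F$,
gives
\[
  \Var F(X)=\sum_{r=1}^na_r,\qquad
  D:=\binom n2(pq)^2\,\E\bigl[\nabla^2F(B_{n-2,p})^2\bigr]=\sum_{r=2}^n\binom r2a_r,
\]
where $a_r=\binom nr(pq)^r(\E\nabla^rF(B_{n-r,p}))^2$. Therefore
\begin{equation}\label{eq:poincare}
  \Var F(X)\le a_1+\tfrac23a_2+\tfrac13D\le a_1+D.
\end{equation}

\emph{The term $a_1$.} By \eqref{eq:delta},
\begin{equation}\label{eq:gradF}
  \nabla F(x)=\nabla f(x)-\log\frac pq-\sum_iq_i\bigl(\E\nabla f(B_{n-1-x,q_i})-\log q_i\bigr).
\end{equation}
When $x$ is distributed as $B_{n-1,p}$, the variable $B_{n-1-x,q_i}$ is
distributed as $B_{n-1,p_i}$. So
\[\E\nabla F(B_{n-1,p})=\sum_iq_i\int_p^{p_i}\bigl(1-\E c(B_{n-1,z})\bigr)\frac{\dd z}z.\]
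For $n=1$ this gives $\Var F(X)=a_1\le p\log^2p\le4/e^2$, so let $n\ge2$. The
expression is at most $I_{n-1}(p)$, and
$I_{n-1}(p)^2\le\frac qp\cdot\frac{q^{2n-1}}{2n-1}$ by Cauchy--Schwarz. Since
$1-c(x)$ is positive only at $x=0$, the integrand changes sign once, from
positive to negative. So the expression is at least
$\min_{u\ge p}\delta_{n-1}(u)$, which is at least $-\min\{0.06,0.138/\lambda\}$ by
Lemma~\ref{lem:incr}. Thus
\begin{equation}\label{eq:a1}
  a_1\le\max\Bigl\{\frac n{2n-1}\,q^{2n+1},\ 0.009\Bigr\}.
\end{equation}

By \eqref{eq:curv}, $\nabla^2F(x-1)=c(x)/x+\bar c(n-x)/(n-x)$. Both $c(N)$ and
$\bar c(N)$ are at most $C_N:=\max_u\E c(B_{N,u})$, and $C_1=c(1)$. From
$\E c(B_{N,u})\le c(2)+(c(1)-c(2))\beta_1-c(2)\beta_0$ and \eqref{eq:max} we get
\[C_2\le1.114,\qquad C_3\le1.084,\qquad C_4\le1.073,\qquad C_N\le1.067\quad(N\ge5).\]

\emph{The case $2\le n\le5$.} At $x\in\{1,n-1\}$, the square $\nabla^2F(x-1)^2$ is
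at most $7.69$, $3.78$, $3.06$, $2.74$ for $n=2,3,4,5$. At the other points it is
at most $1.17$ for $n=4$ and $0.805$ for $n=5$. So $D/(pq)^2$ is at most
\[7.69,\qquad11.34,\qquad6(3.06-3.78pq),\qquad10(2.74-5.8pq)\]
respectively, and in each case $D\le3.24pq\le0.81$. With $q=\frac12+y$ we have
$q^5\le\frac1{32}+\frac5{16}y+\frac{13}4y^2$, so
$\frac23q^5+3.24pq\le0.831+0.21y-y^2<0.85$. Now apply \eqref{eq:poincare} and
\eqref{eq:a1}.

\emph{The case $n\ge6$.} Let $\omega(x)=\frac x{x-1}C_{x-1}^2$ for $x\ge2$, and
$\omega(0)=\omega(1)=0$. The inequality $(y+z)^2\le y^2/q+z^2/p$ gives
\[D\le\tfrac q2\,\E\omega(B_{n,p})+\tfrac p2\,\E\omega(B_{n,q}).\]
Here $\omega(2)\le3.85$, and $\omega(x)\le1.87$ for $x\ge3$. For any $B_{n,u}$ we
have $\beta_1\beta_3\ge\frac8{15}\beta_2^2$, and $\beta_3\le\frac13$ by
\eqref{eq:stirling}, so $\beta_1\ge1.6\beta_2^2$. Hence
\[\E\omega(B_{n,u})\le1.87(1-\beta_0-\beta_1)+1.98\beta_2\le2.2-1.87\beta_0,\]
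and $D/3\le0.367-0.31q^{n+1}$. Also $a_2=\frac n{2(n-1)}C^2\le0.6C^2$, where
\[C=q\,\E c(B_{n-1,p})+p\sum_iq_i\,\E c(B_{n-1,p_i})\le\min\{1.067,\ c(1)(1-q^n)\}.\]
If $q^n\le\frac12$, then $a_1-0.31q^{n+1}\le0.009$ and $\frac23a_2\le0.456$.
Otherwise $a_1-0.31q^{n+1}\le0.236$ and $\frac23a_2\le0.193$. In both cases
\eqref{eq:poincare} gives the claim.
\end{proof}

\subsection{Bounding the binomial tails}

In this subsection $p\in(0,1)$ is arbitrary. For $\theta>0$ define
\[
  \ell(\theta)=1-\frac\theta{e^\theta-1},\quad
  \chi(\theta)=(1-e^{-\theta})e^{\ell(\theta)},\quad
  A(\theta)=e^\theta-1-\theta,\quad\chi_1=\frac\chi A,\quad\chi_2=\frac\chi\theta.
\]
These are chosen so that the measure $e^{-y}\dd y$ on
$[b-\ell(\theta),\,b-\ell(\theta)+\theta]$ has mass $\chi(\theta)e^{-b}$ and
barycenter $b$. The function $\ell$ is increasing and concave, with $\ell(0+)=0$
and $\ell'\le\frac12$. Since
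$(\log\chi)'=\theta/(4\sinh^2(\theta/2))\in(0,1/\theta)$ and $A/\theta^2$
increases, $\chi$ increases while $\chi_1$, $\chi_2$, and $\chi\chi_1$ decrease.
Put $\alpha=0.185$, and for integers $1\le x<\lambda$ put
$\theta_x=-v'(x)=\log\frac{(n-x)p}{xq}>0$.

\begin{lemma}\label{lem:density}
For $1\le x<\lambda$ we have $w_x\le\alpha\,\chi(\theta_x)\,(1+1/v(x))$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_x$, $b=1/(n-x)$, and $S=1/x+b$. By Jensen's inequality,
\begin{equation}\label{eq:vtheta}
  v(x)=n\log\Bigl(1+\frac xn(e^\theta-1)\Bigr)-x\theta
  =\frac1S\int_0^\theta\frac{(e^y-1)\dd y}{1+\frac xn(e^y-1)}
  \le\Bigl(\frac SA+\frac b\theta\Bigr)^{-1}.
\end{equation}
So it suffices to show that $w_x/\alpha\le R:=\chi+S\chi_1+b\chi_2$. We first
establish four inequalities, valid for all $\theta>0$:
\begin{align}
  \chi+\chi_1&\ge1.99,\label{eq:f1}\\
  \chi+s\chi_1&\ge2.165\sqrt s\qquad(0\le s\le\tfrac12),\label{eq:f2}\\
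  \chi+\chi_1+0.58\chi_2&\ge2.416,\label{eq:f3}\\
  \chi+1.72\chi_1+0.72\chi_2&\ge2.71.\label{eq:f4}
\end{align}
We have $\chi+\chi_1=e^\ell(1+e^{-\theta}(1-\ell)/\ell)$, where
$e^{-\theta}\ge(1-\ell)^2$ and $e^\ell\ge1.822(\ell+0.4)$. So \eqref{eq:f1}
follows from
\[
  (\ell+0.4)\bigl(\ell+(1-\ell)^3\bigr)-1.093\,\ell\ge(\ell-0.57)^2(1.189+1.46\ell-\ell^2)\ge0
  \qquad(0\le\ell\le1),
\]
which is seen by expanding. For $\theta\le1.13$, \eqref{eq:f2} follows from
AM--GM, since $2\sqrt{\chi\chi_1}\ge2.18$. For $\theta\ge1.13$ we have
$\chi\ge1.073$, so \eqref{eq:f1} gives
$\chi+s\chi_1\ge1.073+0.917s\ge2.165\sqrt s$.

For $\theta\le3$ we have $\chi_1\ge0.137$ and $\chi_2\ge0.735$, so \eqref{eq:f3}
follows from \eqref{eq:f1}. So does \eqref{eq:f4} for $\theta\le2.5$, where
$\chi_1+\chi_2\ge1.02$. For $2.5\le\theta\le3$ it follows from $\chi\ge1.99$. For
$\theta\ge3$,
\[
  \theta\log\frac e\chi\le\frac{\theta(\theta+1)}{e^\theta-1}\le0.63\le\theta\log\Bigl(1+\frac{0.72}\theta\Bigr).
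\]
Thus $\chi+0.72\chi_2\ge e$, which gives both \eqref{eq:f3} and \eqref{eq:f4}
because $\chi_2\le1$.

Now suppose $x=1$. Then $w_1=(1+b)^{-1/b}\le\min\{\frac12,(1+b/2)/e\}$, so
$w_1/\alpha\le\min\{2.71,1.99+b\}$. For fixed $\theta$, the quantity
$R=\chi+\chi_1+b(\chi_1+\chi_2)$ is affine and increasing in $b$. It is therefore
enough to compare at $b=0$ and $b=0.72$, which is \eqref{eq:f1} and
\eqref{eq:f4}.

Suppose $x\ge2$. By \eqref{eq:stirling}, $w_x/\alpha\le2.157\sqrt S$, so
\eqref{eq:f2} settles the case $S\le\frac12$. Otherwise let
$b'=S-\frac12\in(0,b]$. We have $w_x\le4/9$, by \eqref{eq:stirling} if $x\le n-2$
and directly if $x=n-1$. Hence $w_x/\alpha\le\min\{2.41,1.526(1+b')\}$, while
$R\ge\chi+\chi_1/2+b'(\chi_1+\chi_2)$. It is enough to compare at $b'=0$ and
$b'=0.58$, where \eqref{eq:f2} and \eqref{eq:f3} apply.
\end{proof}

Let $\pi_j(y)=e^{-y}y^j/j!$, which is largest at $y=j$, and define
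\[
  L(t)=0.076\,t^3+\alpha\sum_{j\ge3}\Bigl(1+\frac1j\Bigr)t^j,\qquad
  K(t)=\frac{0.195\,t^2+0.031}{1-t}.
\]

\begin{proposition}\label{prop:side}
Let $s\ge0$ and $R_j=e^s\,\E[(v(X)-s)_+^j\ind{X<\lambda}]/j!$. Then
\[
  \sum_{j\ge3}t^jR_j\le L(t)\quad(0\le t<1),\qquad
  \sum_{j\ge2}t^jR_j\le K(t)\quad(3/4\le t<1).
\]
The same holds with $\ind{X>\lambda}$ in place of $\ind{X<\lambda}$.
\end{proposition}

\begin{proof}
The last sentence follows by replacing $X$ with $n-X$. For $1\le x<\lambda$, let
$J_x$ be the interval of length $\theta_x$ with left endpoint
$v(x)-\ell(\theta_x)$. We claim that these intervals do not overlap. If
$x+1<\lambda$, write $\theta_x=\theta_{x+1}+\eta_1+\eta_2$ with
$\eta_1=\log\frac{x+1}x$ and $\eta_2=\log\frac{n-x}{n-x-1}$. Integrating $-v'$ and
using that $\ell$ is subadditive,
\[
  v(x)-v(x+1)-\theta_{x+1}=\ell(\eta_1)+\eta_2-\ell(\eta_2)
  \ge\ell(\eta_1)+\ell(\eta_2)\ge\ell(\theta_x)-\ell(\theta_{x+1}).
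\]
So $J_{x+1}$ lies to the left of $J_x$. Similarly $v(0)-v(1)\ge\theta_1+1$, so
$J_1$ ends at least $1+\ell(\theta_1)$ below $v(0)$.

For $j\ge2$ the function $\Psi(y)=\alpha\bigl((y-s)_+^j+(y-s)_+^{j-1}\bigr)/j!$ is
convex. By Lemma~\ref{lem:density} and Jensen's inequality,
\[
  \Pr[X=x]\frac{(v(x)-s)_+^j}{j!}\le\chi(\theta_x)e^{-v(x)}\Psi(v(x))\le\int_{J_x}e^{-y}\Psi(y)\dd y.
\]
Call $z\ge0$ \emph{admissible} if every $J_x$ lies in $(-\infty,s+z]$. For such
$z$, with $y_0=(v(0)-s)_+$, we obtain
\begin{equation}\label{eq:Rj}
  R_j\le\pi_j(y_0)+\alpha\int_0^z\Bigl(\pi_j+\frac{\pi_{j-1}}j\Bigr).
\end{equation}
We evaluate this using $\int_0^z\pi_j=1-\sum_{i\le j}\pi_i(z)$ and
$\pi_j(z+z')=\sum_{i\le j}\pi_i(z)\pi_{j-i}(z')$.

\emph{The bound by $L$.} Suppose $z=2.03$ is admissible. Then \eqref{eq:Rj} and
$\pi_j(y_0)\le\pi_j(j)$ give $R_3\le0.273$, $R_4\le0.213$, and $R_j\le0.181$ for
$j\ge5$, which are below the coefficients of $L$. Otherwise $\theta_1\ge1.26$,
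because $v(1)\le A(\theta_1)$ by \eqref{eq:vtheta}. Then
$\ell(\theta_1)\ge\frac12$, so $z=y_0-1.5$ is admissible, and
\[
  \sum_{j\ge3}t^j\Bigl(R_j-\alpha-\frac\alpha j\Bigr)\le\sum_{i\ge0}\pi_i(z)e_i,\qquad
  e_i=\sum_{l\ge(3-i)_+}t^{i+l}\Bigl(\pi_l(1.5)-\alpha-\frac{\alpha\ind{l\ge1}}{i+l}\Bigr).
\]
Since $\pi_l(1.5)<\alpha$ for $l\ge3$, we have $e_0\le0$, $e_1\le0.0045t^3$, and
\[e_2\le t^3(0.0881+0.02t-0.096t^2)\le0.0892t^3.\]
For $i\ge3$ and $y=1-t$ we have $e_i\le t^i(e^{-1.5y}-\alpha/y)\le0.223\,t^iy$.
Here we used $ye^{-1.5y}\le0.1456+0.1863y\le\alpha+0.223y^2$, where the first step
is the tangent bound at $y=0.43$. As $\pi_1\le0.368$, $\pi_2\le0.271$, and
$\pi_i\le0.2241$ for $i\ge3$, it follows that $\sum_i\pi_i(z)e_i\le0.076t^3$.

\emph{The bound by $K$.} The value $z=(y_0-1)_+$ is admissible, and
$\pi_j(y_0)\le\pi_j(z+1)$. So
\[R_j\le0.195+\frac\alpha j+\sum_{i\le j}\pi_i(z)\bigl(\pi_{j-i}(1)-0.195\bigr).\]
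For $t\ge3/4$ we have
$\sum_{l\ge0}t^l(\pi_l(1)-0.195)=e^{t-1}-0.195/(1-t)\le0$. This remains true after
dropping the terms $l=0$ or $l=0,1$, which are positive. Hence
$\sum_{j\ge2}t^jR_j\le0.195t^2/(1-t)+\alpha\psi(t)$. Finally, $(1-t)\psi(t)$ is
concave on $[3/4,1)$, and its tangent at $t=0.8$ shows that it is at most $0.163$.
\end{proof}

\subsection{The induction steps}

The estimates above will be combined through one numerical inequality.

\begin{lemma}\label{lem:budget}
For $0\le t\le3/4$ we have $1+0.425t^2+0.627L(t)+0.704L(1.051t)\le e^{\psi(t)}$.
\end{lemma}

\begin{proof}
The coefficient of $t^j$ in $e^{\psi(t)}=e^{-t}/(1-t)$ is $\sum_{i\le j}(-1)^i/i!$,
which is at least $0.3678$ for $j\ge6$. In the right side minus the left side,
the coefficients of $1$ and $t$ vanish, and those of $t^2,\dots,t^{10}$ are at
least
\[0.075,\ \ {-0.133},\ \ 0.0313,\ \ 0.027,\ \ 0.027,\ \ 0.024,\ \ 0.019,\ \ 0.012,\ \ 0.\]
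Using $1+1/j\le12/11$, the remaining terms sum to at least
\[-t^{11}\Bigl(\frac{0.2456}{1-1.051t}-\frac{0.2412}{1-t}\Bigr)\ge-0.196t^{11}\ge-0.0263t^4 .\]
So the difference is at least $t^2Q(t)$, where
\[Q(t)=0.075-0.133t+0.005t^2+0.027t^3+0.027t^4+0.024t^5+0.019t^6+0.012t^7.\]
This polynomial is convex for $t\ge0$, with $Q(0.7)>0.007$ and $0<Q'(0.7)<0.01$.
Hence it is positive there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
\emph{Positive $t$.} Let $T_-=\sum_{j\ge3}t^j\,\E[Y_+^j\ind{X<\lambda}]/j!$, and
define $T_+$ in the same way with $\ind{X>\lambda}$. By Lemma~\ref{lem:pert}(a),
$Y\le0$ when $X=\lambda$. So Lemma~\ref{lem:var} gives
$\E e^{tY}\le1+0.425t^2+T_-+T_+$. By Lemma~\ref{lem:budget} it suffices to prove
\begin{equation}\label{eq:goal}
  T_-+T_+\le0.627L(t)+0.704L(1.051t).
\end{equation}

Suppose first that $\lambda\ge1$. Then
$\frac12-0.086/\lambda-0.0367\min\{\lambda,2.7\}\ge0.369$. So
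Lemma~\ref{lem:pert}(a,b) gives $Y\le1.051v(X)-0.369$ when $X>\lambda$, and by
Proposition~\ref{prop:side},
\[T_+\le e^{-0.369/1.051}L(1.051t)\le0.704L(1.051t).\]
When $X<\lambda$, Lemma~\ref{lem:pert}(a,c) gives
\[Y\le v(X)-s(\lambda),\qquad s(\lambda)=\tfrac12-0.086/\lambda-e^{-\lambda}(1-0.386\lambda)_+ ,\]
and $s(\lambda)$ is increasing. If $\lambda\ge2.6$, then
$e^{-s(\lambda)}\le0.627$, so $T_-\le0.627L(t)$ by Proposition~\ref{prop:side}.
The same holds if $k=2$, since then $Y=v(X)-\mu$ and $\mu\ge\frac12$ by
Lemma~\ref{lem:mean}.

In the remaining case $p\le\frac13$ and $\lambda\le2.6$. Then
$v(0)\le3\lambda\log\frac32$ and
$v(x)\le(x-\lambda)^2/(\lambda q)\le1.5(x-\lambda)^2/\lambda$. This gives the
following bounds.
\[
\begin{array}{c|ccc}
 &s(\lambda)\ge s_0&v(0)-s_0\le y_0&v(1)-s_0\le y_1\\\hline
 1\le\lambda\le2&s_0=0.188&y_0=2.245&y_1=0.562\\
 2<\lambda\le2.6&s_0=0.426&y_0=2.737&y_1=1.051
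\end{array}
\]
In the second row $v(2)<s_0$, so only $X=0$ and $X=1$ contribute to $T_-$. As
$w_1\le\frac12$, the coefficient of $t^j$ in $T_-$ is at most
$e^{-s_0}(\pi_j(y_0)+\frac12\pi_j(y_1))$. This is at most $0.18$ for $j=3$ and at
most $0.11$ for $j\ge4$. So again $T_-\le0.627L(t)$, and \eqref{eq:goal} holds.

Now suppose that $\lambda<1$. Then $h(n,p)\ge\lambda/4$, so
Lemma~\ref{lem:pert}(a,b) gives $Y\le1.051(v(X)-0.2\lambda)$ when $X\ge1$. Hence
$T_+\le e^{-0.2\lambda}L(1.051t)\le(1-0.18\lambda)L(1.051t)$. When $X=0$,
Lemma~\ref{lem:pert}(a,c) gives $Y\le v(0)\le\lambda\log4$. Hence
$T_-\le\lambda\sum_{j\ge3}t^j\pi_j(\log4)\le0.35\lambda L(t)$. The coefficients of
$L$ decrease from $t^3$ on, so $(1-t)L(t)/t^3$ decreases, and therefore
$L(1.051t)\le1.4L(t)$ for $t\le3/4$. Thus
\[T_-+T_+-0.704L(1.051t)\le\bigl(0.35\lambda+1.4(0.296-0.18\lambda)\bigr)L(t)\le0.627L(t).\]

\emph{Negative $t$.} We show that $Y\ge-1.25$. The function $\nabla f$ is concave,
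and $\nabla f(Nu)-\log u=1+\int_0^1\log(N+z/u)\dd z$ decreases in $u$. So
\eqref{eq:gradF} and $q_i\ge p/q$ give
\begin{equation}\label{eq:gradlow}
  \nabla F(x)\ge\nabla f(x)-\nabla f\bigl((n-1-x)p/q\bigr).
\end{equation}
This is non-negative for $x\ge\lambda$, so on the integers $F$ has a minimizer
$x^*\le\lceil\lambda\rceil$. We claim that $F(x)-F(x^*)\le1.051v(x)+0.46$ for all
$x$. For $x\ge x^*$ this follows from Lemma~\ref{lem:pert}(b). For $x<x^*$ and
$\lambda\ge1$ it follows from Lemma~\ref{lem:pert}(c), since $x^*\le2\lambda$ and
$2\cdot0.614/e<0.46$. For $\lambda<1$, \eqref{eq:gradlow} gives
\[F(0)-F(1)\le\nabla f(\lambda)\le\lambda+1-\log(e-1)\le v(0)+0.46 .\]
Taking expectations in the claim, $\E F(X)-F(x^*)\le1.051\cdot0.73+0.46<1.25$.

Among centered variables that are at most $b$ and have variance at most
$\sigma^2$, the moment generating function on the positive reals is maximized by
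the one supported on $\{b,-\sigma^2/b\}$ \cite{Ben62}. A centered variable with
range of length $r$ has moment generating function at most $e^{t^2r^2/8}$
\cite{Hoe63}. Apply these facts to $-Y$, with $b=1.25$ and $\sigma^2=0.85$. Then
$r=1.93<2$, which gives the bound for $t\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We use the following inequalities for $3/4\le t<1$:
\begin{align}
  1+0.73t+2K(t)&\le e^{\psi(t)+t/2},\label{eq:u1}\\
  1+0.426t+K(t)&\le e^{\psi(t)},\label{eq:u2}\\
  1+0.893(t+t^2)+K(t)&\le e^{\psi(t)+t/2},\label{eq:u3}\\
  1.08+1.076t&\le e^{\psi(t)}.\label{eq:u4}
\end{align}
To check them, multiply by $1-t$. At $t=3/4$ the left sides are then less than
$0.669$, $0.471$, $0.684$, $0.472$, while $e^{-3/8}>0.687$ and $e^{-3/4}>0.472$.
On $[3/4,1]$ the left sides have derivative less than $-\frac12$, and the right
sides have derivative greater than $-\frac12$.

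Let $M=\E e^{tv(X)}$. Proposition~\ref{prop:side} with $s=0$ gives
$M\le1+t\mu+2K(t)$. So Lemma~\ref{lem:mean} and \eqref{eq:u1} settle the case
$\lambda\ge1$.

Let $\lambda<1$. By convexity in $\rho$ it suffices to treat $\rho=0$ and
$\rho=\frac12$. That is, we must show
\[M\le e^{\psi(t)+t\lambda/2}\qquad\text{and}\qquad\E e^{t(v(X)-X/2)}\le e^{\psi(t)}.\]
If $n=1$, both follow from $M=p^{1-t}+q^{1-t}\le2^t\le e^{\psi(t)}$. So let
$n\ge2$. Put $y=v(0)\le\log4$ and $\nu=\Pr[X\ge1]=1-e^{-y}\le\min\{\lambda,\frac34\}$.
The only value of $X$ below $\lambda$ is $0$, and
$\sum_{j\ge2}t^j\pi_j(y)\le t^2\nu\,\ell(y)\le0.538t^2\nu$. Therefore
\[M\le1+t\mu+K(t)+0.538t^2\nu .\]
With $\mu\le0.426+0.54\lambda$, \eqref{eq:u2} and \eqref{eq:u4} give
$M\le e^{\psi(t)}(1+t\lambda/2)$, which proves the first bound. For the second, use
$e^{t/2}-1\le0.65t$ and $e^{-(1-t)y}\le1-(1-t)\nu$ to get
\begin{align*}
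  e^{t/2}\,\E e^{t(v(X)-X/2)}&\le M+(e^{t/2}-1)e^{-(1-t)y}\\
  &\le1+1.38t+K(t)+\nu\bigl(0.538t^2-0.65t(1-t)\bigr).
\end{align*}
The coefficient of $\nu$ is positive and $\nu\le\frac34$, so this is at most the
left side of \eqref{eq:u3}.
\end{proof}

\subsection{Putting the steps together}\label{sec:final}

It remains to run the two inductions and deduce the corollaries.

\begin{theorem}[Theorem~\ref{thm:main} restated and rescaled]
For all $n$, $k$, and $P$, the quantity $\log\E e^{t(W_{n,P}-m_P(n))}$ is at most
$(k-1)\psi(t)$ for $0\le t<1$, and at most $(k-1)t^2/2$ for $t\le0$.
\end{theorem}

\begin{proof}
Both inductions are on $k$, for all $n\ge0$ at once. The cases $k=1$ and $n=0$
are trivial, since then $W_{n,P}=0$.

For $0\le t\le3/4$, Lemma~\ref{lem:chain} and the induction hypothesis give
\[\E e^{t(W_{n,P}-m_P(n))}\le e^{(k-2)\psi(t)}\,\E e^{tY},\]
and Proposition~\ref{prop:small} completes the step. For $t\le0$ the argument is
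the same, with $t^2/2$ in place of $\psi(t)$.

For $3/4\le t<1$, let $\underline m_P(n)=\frac12\sum_{i<k}\min\{1,np_i\}$. By
Lemma~\ref{lem:mean}, and because $p_k$ is the largest probability,
\[m_P(n)\ge\frac12\sum_{i=1}^k(1-p_i)\min\{1,np_i\}\ge\underline m_P(n).\]
So it suffices to prove that $\log\E e^{tW_{n,P}}\le(k-1)\psi(t)+t\,\underline m_P(n)$.
Since $(n-\lambda)q_i=np_i$, concavity of $\min\{1,\cdot\}$ gives
\[
  \underline m_{P'}(n-x)\le\underline m_P(n)-\tfrac12\min\{1,\lambda\}-\rho(x-\lambda),
  \qquad\rho=\frac12\sum_{1<i<k}q_i\ind{np_i<1}.
\]
Here $0\le\rho\le\frac12$, and $\rho=0$ if $\lambda\ge1$. The step now follows from
Lemma~\ref{lem:chain}, the induction hypothesis, and
Proposition~\ref{prop:large}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
Let $a=n\varepsilon/(k-1)$. Apply Markov's inequality to $e^{tW_{n,P}}$, with
$t=a/(1+a)$ for the upper tail and $t=-a$ for the lower tail. The last claim
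follows from $a-\log(1+a)\ge(1-\log2)\min\{a,a^2\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
By Lemmas~\ref{lem:chain} and~\ref{lem:var} and the law of total variance,
$\Var W_{n,P}\le0.85+\max_{N\le n}\Var W_{N,P'}$. The variance bound follows by
induction. Since $\psi(t)\le t^2/(2(1-t))$ on $[0,1)$, Theorem~\ref{thm:main} shows
that $W_{n,P}-m_P(n)$ is sub-gamma on both tails, with variance factor $k-1$ and
scale $1$. The $2j$-th moment of such a variable is at most
$j!\,(8(k-1))^j+(2j)!\,4^{2j}$ \cite[\S2.4, Theorem 2.3]{BLM13}.
\end{proof}

\end{document}
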